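\documentclass[11pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathfrak{M}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\title{Cohomology Rings of Small Desingularizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

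\begin{abstract}
We show that two different projective small desingularizations of a projective variety never induce the same product on its intersection cohomology. After a modification which preserves the singularities, their cohomology rings are not even abstractly isomorphic. For isolated singularities of dimension at least four, we classify the flops between small desingularizations which satisfy a linearity condition. They are higher-dimensional analogues of Reid's pagodas, and they are determined by the change of the product.
\end{abstract}

\section{Introduction}

A small desingularization $Y \to X$ of a complex projective variety identifies the intersection cohomology of $X$ with the cohomology of $Y$ \cite[\S 6.2]{GM:II}. It therefore equips $IH^*(X)$ with a ring structure. A variety may have several small desingularizations, and it is a basic question of intersection homology theory to what extent this ring structure depends on the choice.

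That it can depend on the choice is known from examples. The first one is a Schubert variety \cite[Ex.\ 2]{GM:83}. Franzen and Reineke \cite{FR} found two small desingularizations with non-isomorphic cohomology rings for the moduli space of $2s \geq 6$ ordered points on $\PP^1$. The change of the product has also been studied for flops with a prescribed local model, notably for ordinary flops \cite{LLW} and stratified Mukai flops \cite{FW}.

We answer the question for all projective varieties and all projective small desingularizations. After some recollections in Section \ref{s:small}, we prove in Section \ref{s:prod} that the product on $IH^*(X)$ determines the desingularization; see Theorem \ref{t:torelli}. Thus the ring structure is independent of the choice only when there is no choice. The proof combines the negativity lemma with a dimension count familiar from the theory of flips \cite[Lem.\ 5-1-17]{KMM}, \cite{Sh}. Smallness is essential: Mukai flops of hyperk\"ahler manifolds, which relate semi-small desingularizations, preserve all intersection numbers of divisors \cite{Hu}. In Section \ref{s:noniso} we deduce that the phenomenon observed in \cite{FR} is universal. Given finitely many different small desingularizations of any $X$, multiplying with a projective space and blowing up a surface in the smooth locus makes their cohomology rings pairwise non-isomorphic; see Theorem \ref{t:noniso}.

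The second half of the paper concerns the local geometry which causes the change of the product. Over an isolated singularity, two small desingularizations can only differ in dimension $2r+1$, along subvarieties of dimension $r$. For $r=1$ this is the rich theory of threefold flops. Shokurov \cite[Question 2]{Sh} asks what such contractions look like for $r \geq 2$, and he mentions generalizations of Reid's pagodas \cite{Reid} as examples. The closest classification results that we know of concern flips of fourfolds \cite{Kachi}, small symplectic contractions \cite{CMSB, WW}, and flops which are resolved by one smooth blow-up on either side \cite{Li, Kan}. We consider flops which are polarized by a relatively very ample line bundle and its inverse, and whose exceptional fiber is covered by lines. For $r=1$ this is, \'etale locally, no restriction on the flop of an irreducible curve. We show in Theorem \ref{t:pagoda} that for every $r \geq 2$ only the pagodas remain. In particular the singularity is determined by one intersection number, see Corollary \ref{c:defect}. The proof, given in Sections \ref{s:iso}--\ref{s:local}, bounds a second Chern class of the normal bundle from below using the graded ring of the flop, and from above using duality on the Hilbert scheme of lines. We do not settle Shokurov's question without these assumptions.

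\section{Small Desingularizations}\label{s:small}

Varieties are complex and irreducible, and cohomology has rational coefficients. Throughout, $X$ is a normal projective variety of dimension $n$. Normality is no restriction, since normalizing changes neither the intersection cohomology nor the small desingularizations.

A small desingularization of $X$ is a birational morphism $f: Y \to X$ from a smooth projective variety such that
\begin{equation}\label{e:small}
 2\,(\dim W - \dim f(W)) < \codim_X f(W)
\end{equation}
for every closed subvariety $W \subsetneq Y$. We call two of them different if they are not isomorphic over $X$.

The exceptional locus of a projective birational morphism onto a smooth variety has pure codimension one. As $f$ contracts no divisor, it is an isomorphism over the smooth locus $U$ of $X$. By \eqref{e:small}, the complement of $U$ has codimension at least two in $Y$ and at least three in $X$. So $\Pic(Y) = \Pic(U)$ and $H^2(Y) = H^2(U)$. We use the same symbol for a class $D \in \Pic(U)$ and for its extension to any small desingularization, and we write
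$$
 v_Y(D) = \int_Y D^n.
$$

There is a unique isomorphism from $Rf_*\Q_Y[n]$ to the intersection complex of $X$ which is the identity on $U$ \cite[\S 6.2]{GM:II}. For a second small desingularization $f': Y' \to X$ we obtain a canonical isomorphism of graded vector spaces
$$
 \Phi: H^*(Y) \cong IH^*(X) \cong H^*(Y').
$$
It commutes with the maps to $H^*(U)$ and from $H_c^*(U)$. Hence it preserves the class of every $D \in \Pic(U)$, as well as the class of a point.

We will use the following properties. The first is due to Wi\'sniewski, see \cite[\S 8]{To}. The second follows from \cite[Thm.\ 2.4]{EV}, and the third is the weak Lefschetz theorem for semi-small maps; for both see \cite[\S 2.1]{dCM}.

\begin{thm}\label{t:facts}
Let $f: Y \to X$ be a small desingularization.
\begin{enumerate}
\item The canonical divisor $K_Y$ is $f$-nef.
\item We have $R^qf_*\Omega_Y^p = 0$ for $p+q > n$.
\item If $S \subseteq X$ is a surface cut out by $n-2$ general hyperplanes (so that $S \subseteq U$), then the restriction $H^2(Y) \to H^2(S)$ is injective.
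\end{enumerate}
\end{thm}

We also recall the negativity lemma \cite[Lem.\ 3.39]{KM}. Let $p$ be a proper birational morphism of normal varieties and let $B$ be a $p$-exceptional Cartier divisor such that $-B$ is $p$-nef. Then $B$ is effective, and every fiber of $p$ which meets the support of $B$ is contained in it.

\section{Products on Intersection Cohomology}\label{s:prod}

Let $Y$ and $Y'$ be small desingularizations of $X$. Let $\Gamma$ be the normalization of the closure of $U$ in $Y \times_X Y'$, with projections $p: \Gamma \to Y$, $p': \Gamma \to Y'$ and $\pi: \Gamma \to X$. The letter $F$ will range over the prime divisors of $\Gamma$ which do not meet $U$. These are the exceptional divisors of $p$, and also those of $p'$. If there are none, then $p$ and $p'$ are isomorphisms. For $D \in \Pic(U)$ we have
$$
 p'^*D - p^*D = \sum_F a_F(D)\, F
$$
with integers $a_F(D)$ which depend linearly on $D$. We fix an ample divisor $H$ on $X$.

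\begin{lem}\label{l:graph}
For every $F$ there is an integer $r = r_F \geq 1$ such that
$$
 \dim \pi(F) = n-2r-1 \quad\text{and}\quad \dim p(F) = \dim p'(F) = n-r-1.
$$
If $A$ is ample on $Y$ and $B$ is ample on $Y'$, then
$$
 a_F(A) > 0 \quad\text{and}\quad \int_F p^*A^r \cdot p'^*B^r \cdot \pi^*H^{n-2r-1} > 0.
$$
\end{lem}

\begin{proof}
Let $c \geq 3$ be the codimension of $\pi(F)$. Let $s$ and $s'$ be the dimensions of the general fibers of $p(F)$ and $p'(F)$ over $\pi(F)$. By \eqref{e:small} we have $2s \leq c-1$ and $2s' \leq c-1$. The general fiber of $F \to \pi(F)$ has dimension $c-1$, and $\Gamma \to Y \times Y'$ is finite, so $c-1 \leq s+s'$. Thus $s = s'$ and $c = 2s+1$. This is the first assertion, with $r=s$.

The divisor $-\sum_F a_F(A)F$ is $p'$-ample. Its support therefore meets every fiber of $p'$ of positive dimension, and the negativity lemma gives $a_F(A) > 0$ for all $F$.

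As $p^*A + p'^*B$ is ample and $\dim \pi(F) = n-2r-1$, we have
$$
 \int_F (p^*A+p'^*B)^{2r} \cdot \pi^*H^{n-2r-1} > 0.
$$
In the binomial expansion, a term with more than $r$ factors $p^*A$ contains more than $\dim p(F)$ divisors pulled back from $Y$, so it vanishes. The same applies to $p'^*B$. Only the middle term is left.
\end{proof}

\begin{prop}\label{p:defect}
Suppose that $Y$ and $Y'$ are different, and let $r$ be the minimum of the $r_F$. For all $D_0,\ldots,D_{2r} \in \Pic(U)$ we have
\begin{multline*}
 \int_{Y'} D_0 \cdots D_{2r} H^{n-2r-1} - \int_Y D_0 \cdots D_{2r} H^{n-2r-1} \\
 = \sum_{F:\ r_F = r} a_F(D_r) \int_F p^*(D_0 \cdots D_{r-1}) \cdot p'^*(D_{r+1} \cdots D_{2r}) \cdot \pi^*H^{n-2r-1}.
\end{multline*}
\end{prop}

\begin{proof}
We compute both integrals on $\Gamma$ and replace $p'^*D_i$ by $p^*D_i$ one index at a time. The left-hand side becomes
$$
 \sum_{i=0}^{2r} \sum_F a_F(D_i) \int_F p^*(D_0 \cdots D_{i-1}) \cdot p'^*(D_{i+1} \cdots D_{2r}) \cdot \pi^*H^{n-2r-1}.
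$$
If $r_F > r$, the integral vanishes because $\dim \pi(F) < n-2r-1$. If $r_F = r$, it vanishes for $i > r$ because $\dim p(F) = n-r-1$, and for $i < r$ because $\dim p'(F) = n-r-1$.
\end{proof}

\begin{thm}\label{t:torelli}
For two small desingularizations $Y$ and $Y'$ of $X$, the following are equivalent:
\begin{enumerate}
\item $Y$ and $Y'$ are isomorphic over $X$.
\item $Y$ and $Y'$ induce the same product on $IH^*(X)$.
\item $v_Y(D) = v_{Y'}(D)$ for all $D \in \Pic(U)$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). Since $\Phi$ preserves divisor classes and the class of a point, (2) implies (3). If (3) holds then, by polarization, all intersection numbers of $n$ divisors agree on $Y$ and $Y'$. Suppose that $Y$ and $Y'$ were different. We apply Proposition \ref{p:defect} with $D_0 = \ldots = D_r$ ample on $Y$ and $D_{r+1} = \ldots = D_{2r}$ ample on $Y'$. The left-hand side is zero, while the right-hand side is positive by Lemma \ref{l:graph}.
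\end{proof}

We spell out what this means for quiver moduli. Let $Q$ be an acyclic quiver, $d$ an indivisible dimension vector and $\theta$ a stability with $\theta(d) = 0$. Assume that $\theta$-stable representations of dimension $d$ exist and that the Euler form of $Q$ is symmetric on $\ker\theta$. By \cite[Thm.\ 4.3]{Rei}, every generic deformation $\theta'$ of $\theta$ yields a small desingularization $M^{\theta'} \to M^{\theta-\mathrm{sst}}$ of the semi-stable moduli space.

\begin{cor}\label{c:quiver}
Suppose that the complement of the stable locus $M^{\theta-\mathrm{st}}$ has codimension at least two in $M^{\theta-\mathrm{sst}}$. Two generic deformations $\theta'$ and $\theta''$ induce the same product on $IH^*(M^{\theta-\mathrm{sst}})$ if and only if they have the same stable representations of dimension $d$.
\end{cor}

\begin{proof}
One direction is obvious. If the products agree, Theorem \ref{t:torelli} identifies $M^{\theta'}$ with $M^{\theta''}$, compatibly with their common open subset $M^{\theta-\mathrm{st}}$. The complement of this subset has codimension at least two, because no divisor is contracted. Both spaces carry universal representations \cite[Prop.\ 5.3]{King}. On $M^{\theta-\mathrm{st}}$ these are isomorphic up to a twist by a line bundle. The line bundle and the isomorphism extend over the complement, so both families parametrize the same representations.
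\end{proof}

For $2s \geq 6$ points on $\PP^1$ with the symmetric stability, the strictly semi-stable locus is finite. A generic deformation with weights $\theta_1+\ldots+\theta_{2s} = 2$ allows the points indexed by an $s$-element set $I$ to coincide if and only if $\sum_{i \in I}\theta_i < 1$. So all chambers of the arrangement of the hyperplanes $\sum_{i \in I}\theta_i = 1$, with $|I|=s$, give different products.

\section{Non-Isomorphic Cohomology Rings}\label{s:noniso}

Different small desingularizations may be isomorphic as abstract varieties, as happens for the three-dimensional quadric cone. We show that such coincidences can always be removed without touching the singularities.

\begin{thm}\label{t:noniso}
Let $Y_1,\ldots,Y_l$, with $l \geq 2$, be pairwise different small desingularizations of $X$. There is a smooth projective surface $S \subseteq U \times \PP^{n+1}$ such that the small desingularizations
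$$
 \tilde{Y}_i = \operatorname{Bl}_S(Y_i \times \PP^{n+1}) \longrightarrow \operatorname{Bl}_S(X \times \PP^{n+1})
$$
have pairwise non-isomorphic graded rational cohomology rings.
\end{thm}

\begin{proof}
As $X$ is singular, we have $n \geq 3$. Take $H$ very ample, and let $S \subseteq U$ be cut out by $n-2$ general members of $|H|$. By Theorem \ref{t:torelli}, the polynomials $v_{Y_i}$ are pairwise different on some finite-dimensional subspace of $\Pic(U)_\Q$ containing $H$. The classes which are ample on $S$ form a non-empty open cone in this subspace. So there is a class $D \in \Pic(U)$ which is very ample on $S$ and for which the numbers $v_{Y_i}(D)$ are pairwise different. Choose a morphism $S \to \PP^{n+1}$ which pulls the hyperplane class $\eta$ back to $D|_S$, and embed $S$ into $U \times \PP^{n+1}$ as its graph.

Let $e$ be the class of the exceptional divisor. Since $S$ has codimension $2n-1$, we have
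$$
 H^*(\tilde{Y}_i) = H^*(Y_i)[\eta]/(\eta^{n+2}) \ \oplus\ \bigoplus_{j=1}^{2n-2} H^*(S)\,e^j.
$$
Put $V = H^2(Y_i)$. An element of $H^2(\tilde{Y}_i)$ has the form $z = \xi + b\eta + ae$ with $\xi \in V$ and $a,b \in \Q$. As in \cite{FR}, we use nilpotent elements of degree two to rigidify the ring.

First, $z^{n+1}$ has the components $b^{n+1}\eta^{n+1}$ and $a^{n+1}e^{n+1}$, as $n+1 \leq 2n-2$. Hence $V$ is the set of all $z$ with $z^{n+1} = 0$.

Next, suppose that $zz' = 0$ with $z,z' \notin V$. The coefficients of $\eta^2$ and $e^2$ give $bb' = aa' = 0$. After interchanging $z$ and $z'$ we thus have $z = \xi+ae$ and $z' = \xi'+b'\eta$ with $ab' \neq 0$. Then
$$
 0 = zz' = \xi\xi' + b'\xi\eta + a\,(\xi'+b'D)|_S\, e.
$$
By Theorem \ref{t:facts}(3) this means $\xi = 0$ and $\xi' = -b'D$. So the ring determines the pair of lines $\Q e$ and $\Q(\eta-D)$. They are distinguished by the fact that $eV^3 = 0$, whereas $(\eta-D)V^3 \neq 0$.

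Finally, $(\xi+b\eta)^{n+2}$ has the component $(n+2)b^{n+1}\xi\eta^{n+1}$. So the non-zero multiples of $\eta$ are the only elements of $V \oplus \Q(\eta-D)$ outside $V$ whose $(n+2)$-nd power vanishes.

Now let $\phi: H^*(\tilde{Y}_i) \to H^*(\tilde{Y}_j)$ be an isomorphism of graded rings. It preserves $V$ and the lines spanned by $e$, $\eta-D$ and $\eta$. After a dilation we may assume $\phi(\eta) = \eta$. Then $\phi(D) = D$ and $\phi(e) = \mu e$ for some $\mu \neq 0$. In top degree, $\phi$ multiplies integrals by a constant $\kappa$. The numbers
$$
 \int \eta^2e^{2n-1} = \pm\int_S D^2 \quad\text{and}\quad \int \eta\, e^{2n} = \pm\int_S D\cdot\big((n-2)H+(n+2)D\big)
$$
are non-zero and are the same on $\tilde{Y}_i$ and $\tilde{Y}_j$. This gives $\mu^{2n-1} = \kappa = \mu^{2n}$, so $\kappa = 1$. Integrating $D^n\eta^{n+1}$ now yields $v_{Y_i}(D) = v_{Y_j}(D)$, and therefore $i=j$.
\end{proof}

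\section{Isolated Singularities}\label{s:iso}

For $r,m \geq 1$ consider the hypersurface
$$
 x_0y_0 + \ldots + x_ry_r = t^m
$$
in $\C^{2r+3}$. Let $\C^\times$ act with weight $1$ on the $x_i$, weight $-1$ on the $y_i$ and weight $0$ on $t$. The affine quotient $P_{r,m}$ consists of the pairs $(M,t)$, where $M$ is a square matrix of size $r+1$ with rank at most one and trace $t^m$. The quotients $P^+_{r,m}$ and $P^-_{r,m}$ of the open subsets $x \neq 0$ and $y \neq 0$ are smooth. Their maps to $P_{r,m}$ are small, and each of them contracts a single $\PP^r$. We call $P^+_{r,m} \to P_{r,m} \leftarrow P^-_{r,m}$ the pagoda of width $m$. The case $r=1$ is due to Reid \cite{Reid}. The case $m=1$ is the standard flop, which is the local model for $2r+4$ points on $\PP^1$.

The rest of the paper is occupied with the proof of the following result.

\begin{thm}\label{t:pagoda}
Let $Y$ and $Y'$ be small desingularizations of $X$, let $o \in X$ be an isolated singular point, and let $n \geq 4$. Suppose that there is a line bundle $L \in \Pic(U)$ such that
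\begin{enumerate}
\item over a neighborhood of $o$, the bundle $L$ is relatively very ample on $Y$ and $L^{-1}$ is relatively very ample on $Y'$, and
\item the fiber $f^{-1}(o)$ is covered by lines, that is, by curves of $L$-degree one.
\end{enumerate}
Then $n = 2r+1$, and there is an $m \geq 1$ such that the diagrams $Y \to X \leftarrow Y'$ and $P^+_{r,m} \to P_{r,m} \leftarrow P^-_{r,m}$ become isomorphic over the completed local rings at $o$ and at the origin.
\end{thm}

The pagodas satisfy (1) and (2). For $n = 3$ the statement is false, as Laufer's flops \cite{La} show.

We keep the assumptions of the theorem from now on, and we denote the reduced fibers over $o$ by $E \subseteq Y$ and $E' \subseteq Y'$.

\begin{lem}\label{l:fiber}
We have $n = 2r+1$ with $r \geq 2$, and both $E$ and $E'$ have pure dimension $r$. The canonical divisors of $Y$ and $Y'$ are numerically trivial on $E$ and $E'$. Every irreducible component $E_a$ of $E$ is isomorphic to $\PP^r$, with $L|_{E_a} = \OO(1)$.
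\end{lem}

\begin{proof}
Over an affine neighborhood of $o$, the bundle $L^{-1}$ has the same sections on $Y$ and on $Y'$. They generate it on $Y'$, but they all vanish along $E$, since $L$ is ample on $E$. So $p$ is not an isomorphism over any point of $E$. Hence $E$ is the union of the $p(F)$ with $\pi(F) = \{o\}$. Likewise $E'$ is the union of the corresponding $p'(F)$. Lemma \ref{l:graph} gives the assertions on dimensions. It also shows that the finite map $F \to p(F) \times p'(F)$ is surjective for these $F$.

By Theorem \ref{t:facts}(1) and the negativity lemma, applied to $p$ and to $p'$, we have $p^*K_Y = p'^*K_{Y'}$. Every irreducible curve in $E$ is the image of a curve in some $F$ which is contracted by $p'$. So $K_Y$ is numerically trivial on $E$. The same argument applies to $E'$.

Choose a line $\ell \subseteq E_a$ which lies in no other component. The Hilbert scheme of $Y$ has dimension at least $\chi(N_{\ell/Y}) = n-3 = 2r-2$ at $\ell$. Nearby deformations of $\ell$ are lines contracted by $f$, so they lie in $E_a$. The pairs of points on these lines form a subset of dimension $2r$ of $E_a \times E_a$. Thus $E_a$ contains all its secant lines, which means that it is a linear space.
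\end{proof}

Let $N_a$ be the normal bundle of $E_a$ in $Y$. It has rank $r+1$ and degree $-(r+1)$. With $h$ the hyperplane class, we define a number $c_a$ by
\begin{equation}\label{e:c}
 \ch_2(N_a) = \Big(\frac{r+1}{2} - c_a\Big)h^2.
\end{equation}

\begin{lem}\label{l:normal}
Every subsheaf of $N_a$ of rank at least two has negative degree. There is a subsheaf $N_+ \subseteq N_a$, either zero or isomorphic to $\OO(1)$, such that $N_a/N_+$ is torsion-free and has no subsheaf of positive degree.
\end{lem}

\begin{proof}
Suppose that a subsheaf has rank $j \geq 2$ and non-negative degree. Its preimage in $T_Y|_{E_a}$ has rank $r+j$ and degree at least $r+1$. So $\bigwedge^{r+j}T_Y|_{E_a}(-r-1)$ has a non-zero section. By Serre duality, $H^r(E_a,\Omega_Y^{r+j}|_{E_a}) \neq 0$. Since $\dim E = r$, this group is a quotient of the stalk of $R^rf_*\Omega_Y^{r+j}$ at $o$. As $2r+j > n$, this contradicts Theorem \ref{t:facts}(2).

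If $N_a$ has no subsheaf of positive degree, we put $N_+ = 0$. Otherwise let $N_+$ be its maximal destabilizing subsheaf. It is saturated and, by the first assertion, of rank one. So $N_+ \cong \OO(k)$ with $k \geq 1$. Near $E$, the bundle $L$ embeds $Y$ into the product of a projective space and an affine space, and $E_a$ is linear there. Hence $N_a$ embeds into a sum of copies of $\OO(1)$ and $\OO$, which forces $k=1$. A non-zero subsheaf of $N_a/N_+$ has a preimage of rank at least two in $N_a$, so its degree is negative.
\end{proof}

\section{The Graded Ring of the Flop}\label{s:ring}

In this section we replace $X$ by $\Spec\OO_{X,o}$, and $Y$, $Y'$, $U$ by their base changes. Following the description of flips by $\C^\times$-actions due to Reid and Thaddeus \cite{Th}, we consider
$$
 R = \bigoplus_{k \in \Z} R_k, \qquad R_k = H^0(Y,L^k) = H^0(U,L^k) = H^0(Y',L^k).
$$
As $E$ and $E'$ have dimension $r$, we can choose $x_0,\ldots,x_r \in R_1$ without common zero on $Y$, and $y_0,\ldots,y_r \in R_{-1}$ without common zero on $Y'$. They define finite morphisms from $Y$ and $Y'$ to $\PP^r \times X$. So $R$ is a finite module over $R_0[x,y]$. The products $x_iy_j$ vanish simultaneously only at $o$. Therefore
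$$
 \Lambda = R/(x,y) = \bigoplus_j \Lambda_j
$$
is a finite-dimensional local algebra. We denote the corresponding maximal ideal of $R$ by $\MM$. It contains every proper homogeneous ideal.

The zero scheme $Z \subseteq Y$ of $y_0,\ldots,y_r$ has support $E$. So it is a complete intersection, with normal bundle $(L^{-1})^{\oplus(r+1)}$. Let $m_a > 0$ be its multiplicity along $E_a$.

\begin{lem}\label{l:CM}
The elements $x_0,\ldots,x_r,y_0,\ldots,y_r$ form a regular sequence in $R$, in any order. In particular $R/(y) \cong \Lambda \otimes \C[x]$ as graded $\C[x]$-modules.
\end{lem}

\begin{proof}
The scheme $W = \Spec R \setminus \{\MM\}$ is covered by the open subsets $x \neq 0$ and $y \neq 0$. These are the $\C^\times$-bundles over $Y$ and $Y'$ associated with $L$. The complement of the first is the part of the second which lies over $E'$. So $H^0(W,\OO_W) = R$, and we have exact sequences
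$$
 H^i_{E'}(Y',L^k) \longrightarrow H^i(W,\OO_W)_k \longrightarrow H^i(Y,L^k).
$$
Let $0 < i < n$ and $k \geq 0$. The group on the right vanishes by the relative Kawamata--Viehweg theorem, since $L^k \otimes \omega_Y^{-1}$ is $f$-nef by Lemma \ref{l:fiber}. By formal duality \cite[Thm.\ III.3.3]{Ha}, the group on the left is dual to the completion of $H^{n-i}(Y',\omega_{Y'} \otimes L^{-k})$. This vanishes because $L^{-k}$ is $f'$-nef. For $k \leq 0$ we interchange $Y$ and $Y'$.

We conclude that $H^i_\MM(R) = 0$ for $i \leq n$. So $R_\MM$ has depth at least $n+1 = 2r+2$, and the $2r+2$ generators of the $\MM$-primary ideal $(x,y)$ form a regular sequence in $R_\MM$. Being homogeneous, they do so in $R$. Consequently the finite graded $\C[x]$-module $R/(y)$ is free.
\end{proof}

\begin{prop}\label{p:lower}
We have $\displaystyle \sum_a m_ac_a = 6\sum_j j^2\dim\Lambda_j$.
\end{prop}

\begin{proof}
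The sections $x_i$ define a finite morphism $Z \to \PP^r$ which restricts to an isomorphism on each $E_a$. By Lemma \ref{l:CM}, the direct image of $\OO_Z$ is $\bigoplus_j \Lambda_j \otimes \OO(-j)$. The relative virtual tangent bundle restricts on $E_a$ to the class $\tau_a = [N_a] - (r+1)[\OO(-1)]$. The Riemann--Roch theorem for local complete intersections \cite[Cor.\ 18.3.1]{Fu} gives
$$
 \sum_j \dim\Lambda_j\, e^{-jh} = \sum_a m_a\td(\tau_a)
$$
in $\Q[h]/(h^{r+1})$. We have $c_1(\tau_a) = 0$ and $\ch_2(\tau_a) = -c_ah^2$, so $\td(\tau_a) = 1+\frac{1}{12}c_ah^2+\ldots\,$. Since $r \geq 2$, we may compare the coefficients of $h^2$.
\end{proof}

\section{The Hilbert Scheme of Lines}\label{s:lines}

We now prove an inequality in the opposite direction.

\begin{prop}\label{p:upper}
We have $c_a \leq 0$ for every component $E_a$.
\end{prop}

We fix a component $E_a = \PP^r$ and abbreviate $N = N_a$ and $c = c_a$. Let $G$ be the Grassmannian of lines in $\PP^r$, and let $q$ and $\varepsilon$ be the projections of the universal line to $G$ and to $\PP^r$. We put
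$$
 A = q_*\varepsilon^*N.
$$
We call an open subset big if its complement has codimension at least two. The lines which lie in no other component of $E$ form a big open subset $G^\circ \subseteq G$, since a variety of dimension less than $r$ contains at most a $(2r-4)$-dimensional family of lines. We allow ourselves to replace $G^\circ$ by a smaller big open subset. This does not affect degrees of sheaves.

\begin{lem}\label{l:socle}
For some $d \geq 0$, the sheaf $\Sym^dA \otimes \OO_G(-c)$ has a non-zero section on a big open subset of $G$ on which $A$ is locally free.
\end{lem}

\begin{proof}
As in the proof of Lemma \ref{l:fiber}, $G^\circ$ is the reduction of an open subscheme $\HH$ of the Hilbert scheme of $Y$. Let $I \subseteq \OO_\HH$ be the nilradical, and let $\NN$ be the normal bundle of the universal line in $Y \times \HH$. Over $G^\circ$, the bundle $\NN$ is an extension of $\varepsilon^*N$ by the normal bundle in $\PP^r \times G^\circ$, and the derived direct image of the latter is $T_G$. Since $G^\circ$ is smooth, the conormal sequence of $G^\circ$ in $\HH$ is locally split exact. Dualizing it yields
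$$
 (I/I^2)^\vee = q_*(\NN|_{G^\circ})/T_G = A.
$$

The scheme $\HH$ is also an open part of a moduli space of stable maps. It carries a perfect obstruction theory $(Rq_*\NN)^\vee \to \mathbb{L}_\HH$ of rank $2r-2$ \cite{Be, BF}. So $\HH$ is locally the zero scheme of a section of a vector bundle on a smooth variety, and it has the expected dimension. It is therefore a local complete intersection, and the obstruction theory is an isomorphism. In particular its dualizing sheaf is invertible, and
$$
 \omega_\HH|_{G^\circ} = \omega_G \otimes \det(Rq_*\varepsilon^*N)^{-1}.
$$
For $k \geq 0$, the bundle $q_*\varepsilon^*\OO(k)$ has degree $(k^2+k)/2$. The $\OO(k)$ generate the Grothendieck group of $\PP^r$. So the degree of $Rq_*\varepsilon^*N$ is the coefficient of $\ch_2(N)$ plus half the degree of $N$. By \eqref{e:c} this equals $-c$.

Duality for the closed embedding $G^\circ \subseteq \HH$ says that $\mathcal{H}om(\OO_{G^\circ},\omega_\HH) = \omega_{G^\circ}$. Hence
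$$
 \Ann(I) \cong \omega_G \otimes \omega_\HH^{-1}|_{G^\circ} \cong \OO_{G^\circ}(-c).
$$
Let $d \geq 0$ be maximal with $I^d \neq 0$. Then $I^d \subseteq \Ann(I)$, and multiplication gives a non-zero map $\Sym^d(I/I^2) \to \OO_{G^\circ}(-c)$. On a big open subset, the quotient of $I/I^2$ by its torsion is locally free and equal to $A^\vee$. There the map factors through $\Sym^d(A^\vee)$, whose dual is $\Sym^dA$ in characteristic zero.
\end{proof}

Let $N_+$ be as in Lemma \ref{l:normal} and put $N' = N/N_+$. We define $A_+ = q_*\varepsilon^*N_+$ and $A' = A/A_+$. The sheaf $A'$ embeds into $q_*\varepsilon^*N'$, so it is torsion-free, and we may assume that it is locally free on $G^\circ$. For a point $z \in \PP^r$, let $\Sigma_z \cong \PP^{r-1}$ be the space of lines through $z$. If $z$ is general, then $\Sigma_z^\circ = \Sigma_z \cap G^\circ$ is big in $\Sigma_z$.

\begin{lem}\label{l:negative}
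For general $z$ and all $j \geq 0$, the bundle $\Sym^jA'|_{\Sigma_z^\circ}$ has no subsheaf of positive degree.
\end{lem}

\begin{proof}
Tensor products of slope semi-stable sheaves are semi-stable modulo torsion \cite[Thm.\ 3.1.4]{HL}, so it suffices to treat $j=1$. Suppose that $B \subseteq A'|_{\Sigma_z^\circ}$ is semi-stable of positive degree. Let $\lambda: \PP^r \setminus \{z\} \to \Sigma_z$ be the projection from $z$. The evaluation map $q^*A' \to \varepsilon^*N'$ induces a map $\lambda^*B \to N'$ on the big open subset $\lambda^{-1}(\Sigma_z^\circ)$ of $\PP^r$. It is non-zero, because the fiber of $A'$ at a general line $\ell$ injects into $H^0(\ell,N'|_\ell)$. A general hyperplane of $\PP^r$ is mapped isomorphically to $\Sigma_z$ by $\lambda$, and the restriction of the image of $\lambda^*B$ to this hyperplane is a quotient of $B$ of positive rank. So the image has positive degree. This contradicts Lemma \ref{l:normal}.
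\end{proof}

\begin{proof}[Proof of Proposition \ref{p:upper}]
The bundle $\Sym^dA$ is filtered with quotients $\Sym^iA_+ \otimes \Sym^{d-i}A'$. By Lemma \ref{l:socle}, one of these has a non-zero section after twisting with $\OO_G(-c)$. For this $i$ we have $\Sym^iA_+ = q_*\varepsilon^*\OO(i)$, where $i=0$ if $N_+ = 0$. We obtain a non-zero section of
$$
 \varepsilon^*\OO(i) \otimes q^*\big(\Sym^{d-i}A' \otimes \OO_G(-c)\big)
$$
on $q^{-1}(G^\circ)$. We restrict it to a general fiber $\varepsilon^{-1}(z) = \Sigma_z$, on which $\varepsilon^*\OO(i)$ is trivial. This gives a non-zero map $\OO(c) \to \Sym^{d-i}A'|_{\Sigma_z^\circ}$. Lemma \ref{l:negative} shows that $c \leq 0$.
\end{proof}

\section{The Local Structure}\label{s:local}

\begin{proof}[Proof of Theorem \ref{t:pagoda}]
Propositions \ref{p:lower} and \ref{p:upper} together imply $\Lambda = \Lambda_0$. By Lemma \ref{l:CM}, the degree zero part of $R/(y)$ is then isomorphic to $\Lambda$, and $R/(y) = \Lambda[x_0,\ldots,x_r]$ as rings. Hence
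$$
 Z \cong \PP^r \times \Spec\Lambda.
$$
As $\Lambda$ is local, $E = \PP^r$ is irreducible. The normal sheaf of $E$ in $Z$ is a trivial subsheaf of $N = N_{E/Y}$ whose rank is the embedding dimension of $\Lambda$. By Lemma \ref{l:normal} this rank is at most one. So $\Lambda = \C[t]/(t^m)$ for some $m \geq 1$ and some $t$ in the maximal ideal of $R_0$.

By Lemma \ref{l:CM}, the completion $\hat{R}$ of $R$ at $\MM$ is a free $\C[[x,y]]$-module with basis $1,t,\ldots,t^{m-1}$. We claim that there is a $\C^\times$-equivariant isomorphism
\begin{equation}\label{e:hyp}
 \hat{R} \cong \C[[x,y,t]]/(t^m - x_0y_0 - \ldots - x_ry_r).
\end{equation}
For $m=1$, both sides equal $\C[[x,y]]$. Let $m \geq 2$. We have $\hat{R} = \C[[x,y,t]]/(g)$, where $g$ is the monic polynomial in $t$ which expresses $t^m$ in our basis. It is unique, hence $\C^\times$-invariant, and it reduces to $t^m$ modulo $(x,y)$. An invariant monomial which is not a power of $t$ is divisible by some $x_iy_j$. Therefore
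$$
 g = t^m - \sum_{i,j} a_{ij}x_iy_j
$$
with invariant power series $a_{ij}$.

The ideal $J = (y,t)$ of $R$ defines $E$ in $Y$, and $a_{ij} \equiv a_{ij}(0)$ modulo $(y,t)$. So the graded $\C[x]$-module $J/J^2$ is generated by $t,y_0,\ldots,y_r$, subject to the single relation $\sum_{i,j} a_{ij}(0)x_iy_j = 0$. The associated sheaf is $N^\vee$, which is locally free of rank $r+1$. Thus the linear forms $\sum_i a_{ij}(0)x_i$ have no common zero on $\PP^r$, that is, the matrix $(a_{ij}(0))$ is invertible. Replacing $y_i$ by $\sum_j a_{ij}y_j$ proves \eqref{e:hyp}.

Since $\Lambda = \Lambda_0$, the graded Nakayama lemma gives $R = R_0[x,y]$. So the $(x,y)$-adic topology of $R$ induces on each $R_k$ its usual topology as a finite $\OO_{X,o}$-module, and the weight $k$ part of $\hat{R}$ is the completion of $R_k$. The same holds for the coordinate ring of the hypersurface defining the pagoda. We have $X = \Spec R_0$ locally, and $Y$ and $Y'$ are the projective spectra of $\bigoplus_{k \geq 0}R_k$ and $\bigoplus_{k \geq 0}R_{-k}$. The theorem now follows from \eqref{e:hyp}.
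\end{proof}

Returning to the products on intersection cohomology, we find that their difference remembers the singularity:

\begin{cor}\label{c:defect}
In the situation of Theorem \ref{t:pagoda}, suppose that $o$ is the only singular point of $X$. Then the width of the pagoda is
$$
 m = (-1)^r\big(v_{Y'}(L) - v_Y(L)\big).
$$
\end{cor}

\begin{proof}
Put $B = \sum_F a_F(L)F$. By Proposition \ref{p:defect}, the right-hand side is the degree of $p^*c_1(L)^r \cdot p'^*c_1(L^{-1})^r$ on $B$. Near the fiber over $o$, the sections $y_j$ generate $p'^*L^{-1} = p^*L^{-1}(-B)$. So $\Gamma$ maps birationally to the blow-up of $Y$ along $Z$, and $B$ is the pull-back of the exceptional divisor $Z \times \PP^r$. The two line bundles $p^*L$ and $p'^*L^{-1}$ are pulled back from $\OO(1,0)$ and $\OO(0,1)$ on this divisor. The degree in question is therefore the degree of $Z$, which is $m$.
\end{proof}

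\end{document}
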